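\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{{\bf Theorem}}[section]
\newtheorem{lem}[thm]{{\bf Lemma}}
\newtheorem{cor}[thm]{{\bf Corollary}}
\numberwithin{equation}{section}

\title{The maximal entropy per operation of braids on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rods placed at the vertices of a graph on a surface can be stirred by exchanging disjoint pairs of neighbors simultaneously.
Smith and Dunn conjectured that on the three regular planar lattices the topological entropy per such operation is at most $\log(\phi+\sqrt{\phi})$, where $\phi$ is the golden ratio, and that only one braid attains this value.
We determine the maximal entropy per operation on graphs of valence at most $d$, for every $d\ge 4$.
This proves the conjecture, with uniqueness, for the square and hexagonal lattices; the triangular lattice remains open.
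We also show that the conjectured bound fails for some doubly periodic triangulation of the plane.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph without loops, embedded in the interior of a compact oriented surface $S$.
Multiple edges and isolated vertices are allowed, and the vertices are regarded as marked points.
For an edge $e$, let $\sigma_e$ be the counterclockwise half twist which exchanges the ends of $e$.
An {\it operation} is a product of half twists $\sigma_e^{\pm1}$ along pairwise disjoint edges.
A {\it word} of length $N$ is a composition $\beta=\mu_1\circ\cdots\circ\mu_N$ of operations.
Its {\it entropy} $h(\beta)$ is the least topological entropy of a homeomorphism isotopic to $\beta$ relative to the vertices.
If the vertices are rods in a fluid, $N$ is the time needed to perform $\beta$, and $h(\beta)$ bounds from below the rate at which material lines are stretched.
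One asks how large the {\it entropy per operation} $h(\beta)/N$ can be, and which words maximize it.

For valence two the answer is due to Finn and Thiffeault \cite{FT}: the maximum is $\log(1+\sqrt2)$, and it is attained on cycles of even length.
Boyland and Harrington \cite{BH} treated the related problem of one rod moving among fixed obstacles.
They showed that the maximal entropy per generator tends to $\log 3$ with the number of obstacles.

Smith and Dunn \cite{SD} posed the question for graphs on surfaces.
On the square lattice they found a doubly periodic word $\beta^*$ of length $4$ with entropy per operation $\log(\phi+\sqrt\phi)$, where $\phi=(1+\sqrt5)/2$.
This braid was later observed in simulations of active nematics \cite{Mit}.
From a computer search on six small tori they conjectured that, on all torus quotients of the square, hexagonal and triangular lattices, no word does better, and that $\beta^*$ is the only maximizer up to conjugacy and time reversal.
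To our knowledge the conjecture was not known for any of the three lattices.

For $d\ge4$ let $\lambda_d$ be the largest root of
$$t^d-2(t^{d-1}+\cdots+t)+1 .$$
Equivalently, it is the largest root of $t^d(3-t)=3t-1$.
We have $\lambda_4=\phi+\sqrt\phi=2.89005\ldots$ and $\lambda_6=2.9888\ldots$, and $\lambda_d$ increases to $3$.

The {\it support} of a word is the subgraph formed by the edges which it uses.
We call $\beta$ {\it $d$--rotary} on a component $H$ of its support if the following hold.
Every vertex has valence $d$ in $H$ and is moved by every $\mu_k$.
All twists in $H$ have the same sign.
At each vertex the edge used by $\mu_{k+1}$ is the next edge of $H$ after the one used by $\mu_k$, counterclockwise for the positive sign and clockwise for the negative sign.
Here $k$ is taken modulo $N$.
Our main result is:

\begin{thm}\label{thm_bound}
Let $d\ge4$, and let $\beta$ be a word of length $N\ge1$ which uses at most $d$ edges at each vertex. Then:
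\begin{description}
\item{(1)} $h(\beta)\le N\log\lambda_d$,
\item{(2)} if equality holds, $\beta$ is $d$--rotary on some component of its support, and
\item{(3)} for each $d$, equality holds for some $S$, $G$ and $\beta$.
\end{description}
\end{thm}
In particular the supremum of the entropy per operation over all graphs and surfaces is $\log3$, and it is not attained.

The upper bounds in \cite{FT,BH} come from incidence matrices, which do not record cancellation in the fundamental group.
The maximizing words here do cancel.
We therefore keep track of the mutual distances between the edges at a vertex, and find a system of inequalities on them which every operation preserves.

A planar graph has average valence less than six, and less than four if it is bipartite.
One might then expect $\lambda_4$ to be optimal for all planar graphs.
It is not:

\begin{thm}\label{thm_planar}
There are a triangulation $G$ of the torus and a word $\beta$ on $G$, of some length $N$, such that $h(\beta)>N\log(\phi+\sqrt\phi)$.
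The word is supported in a disk and uses at most six edges at each vertex.
\end{thm}
The proof shows that such a word exists, but does not estimate its length.
For the lattices of Smith and Dunn we obtain:

\begin{cor}\label{cor_lattice}
Let $G$ be the quotient in a torus of one of the three regular lattices, and let $\beta$ be a word of length $N\ge1$ on $G$.
\begin{description}
\item{(1)} For the square lattice, $h(\beta)\le N\log(\phi+\sqrt\phi)$.
If equality holds, the lift of $\beta$ to the plane is a power of the lift of $\beta^*$, up to cyclic permutation of the operations and time reversal.
\item{(2)} For the hexagonal lattice, $h(\beta)<N\log(\phi+\sqrt\phi)$.
\item{(3)} For the triangular lattice, $h(\beta)\le N\log\lambda_6$.
The bound $N\log(\phi+\sqrt\phi)$ holds if $\beta$ uses at most four edges at each vertex.
\end{description}
\end{cor}
Thus the conjecture is true for the square lattice, which carries the conjectured maximizer, and for the hexagonal lattice.
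We do not settle it for words on the triangular lattice which use five or six edges at some vertex.
By Theorem~\ref{thm_planar}, that case cannot follow from planarity and the number of edges used at a vertex alone.

\section{Preliminaries}

In Section~\ref{sub_tree} we bound the entropy from above by distances in a tree.
Section~\ref{sub_adm} contains the inequalities on these distances which are the core of Theorem~\ref{thm_bound}.
Section~\ref{sub_cover} gives a lower bound from a double branched cover.
Section~\ref{sub_walk} describes a random walk which is needed only for Theorem~\ref{thm_planar}.

\subsection{The tree of a graph}\label{sub_tree}

We use two facts from Nielsen--Thurston theory \cite{FLP}.
A mapping class of a compact surface with marked points contains a homeomorphism of least entropy.
This entropy is the largest exponential growth rate, under iteration, of the length of the conjugacy class of a simple closed curve in the fundamental group of the punctured surface.

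Let $H$ be a component of the support of $\beta$, with vertex set $V$ and valences at most $d$.
Attach {\it stubs}, that is, short arcs with an unmarked free end, to make every valence equal to $d$.
Let $\Sigma$ be a regular neighborhood of the result, and let $h_H(\beta)$ be the entropy of the class induced by $\beta$ on $(\Sigma,V)$.
A homeomorphism of least entropy on $\Sigma$ extends over a collar of $\partial\Sigma$, preserving each parallel circle, without increase of entropy.
Hence
\begin{equation}\label{eq_comp}
h(\beta)\le\max_H h_H(\beta).
\end{equation}

We call the vertices, the midpoints of the edges and the free ends of the stubs {\it nodes}.
We choose $\sigma_e$ to fix the midpoint of $e$ and to be supported in a disk about $e$ which contains no nodes outside $e$.
Complete the universal cover of $\Sigma\setminus V$ by one point for each lift of a small punctured disk about a vertex.
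The preimage of $H$ with its stubs becomes a tree $T$, the Bass--Serre tree of the decomposition of $\Sigma$ along the arcs dual to the edges.
Give length $1/2$ to the segments of $T$ between adjacent nodes.
Every lift of an operation permutes the nodes of $T$.

\begin{lem}\label{lem_tree}
Let $\ell_n$ be the largest distance between the images, under a lift of $\beta^n$, of the two ends of a lifted edge of $H$.
Then $\ell_n\ge\exp(n\,h_H(\beta))$.
\end{lem}

Proof.
A lift of $\beta^n$ multiplies distances between lifted vertices by at most $\ell_n$.
Thus $\ell_{m+n}\le\ell_m\ell_n$, and $\ell_n^{1/n}$ converges to its infimum.
Also, for a simple closed curve $\gamma$, the translation length of $\beta^n(\gamma)$ on $T$ is $O(\ell_n)$.
This translation length is the least number of intersections with the dual arcs.
Those arcs cut $\Sigma$ into once--punctured disks, each of which contains finitely many types of embedded arcs.
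So the length of the conjugacy class of $\beta^n(\gamma)$ is $O(\ell_n)$, and the lemma follows. $\Box$

\subsection{Admissible metrics}\label{sub_adm}

Put $\lambda=\lambda_d$ and $x=1/\lambda$.
By a {\it metric} we mean a pseudo--metric $\delta$ on the nodes of $T$ which is invariant under the deck group.
For an operation $\mu$ with a lift $\tilde\mu$, set
$$(\mu^*\delta)(X,Y)=x\,\delta(\tilde\mu X,\tilde\mu Y).$$
This is again a metric, and it does not depend on the lift.

A {\it frame} at $v\in V$ is a lift $Q$ of $v$ with a consecutive numbering $q_i$, $i\in\mathbb Z$, of the adjacent nodes, either counterclockwise or clockwise.
The shift $q_i\mapsto q_{i+d}$ is induced by a deck transformation fixing $Q$.

If $\mu$ does not move $v$, one of its lifts fixes $Q$ and all $q_i$, and we keep the frame.
Suppose that $\mu$ twists the edge through $q_a$, where $0\le a\le d-1$.
Let $P$ be the other end of this lifted edge.
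Put $s=1$ if the sense of the twist is that of the numbering, and $s=-1$ otherwise.
Count the other half edges at $v$ in the sense of the twist.
The $j$th one is carried to an arc which starts at the far end of the twisted edge, runs back along it, turns about $v$ through $d-j$ corners against the sense of the twist, and ends at its old node.
So the lift fixing $q_a$ satisfies
\begin{equation}\label{eq_twist}
\tilde\mu(Q)=P,\qquad \tilde\mu(q_{a+sj})=q_{a-s(d-j)}\quad(1\le j\le d-1).
\end{equation}
We take $q'_j=q_{a+sj}$ as the new frame.
Thus a frame starts at the edge twisted last and runs in the sense of that twist.

Define $c_1=1$ and $c_{m+1}=\lambda c_m-2$ for $1\le m\le d-2$.
The equation for $\lambda$ says that $\lambda c_{d-1}=2-x$.
By downward induction, $c_m>x$ for all $m$.
The sums $S_m=c_1+\cdots+c_m$ satisfy $S_1=1$, $S_2=\lambda-1$ and
\begin{equation}\label{eq_S}
\lambda S_m=2m-1+S_{m+1}\quad(m\le d-2),\qquad \lambda S_{d-1}=2d-3+S_{d-1}-x .
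\end{equation}
Put $\kappa=2x/(\lambda-1)$, so that $2x+\kappa=\lambda\kappa$.
From $2.89<\lambda<3$ we get $x<0.347$ and $x+\kappa<0.713$, and
\begin{equation}\label{eq_num}
\kappa<1-x<\lambda\kappa,\qquad (d-1)(1-x-\kappa)>0.86>3-\lambda+2x .
\end{equation}

Given a metric and a frame, write
$$r_i=\delta(q_0,q_i),\qquad z_i=x+r_i\quad(0\le i\le d-1),\qquad Z=z_1+\cdots+z_{d-1}.$$
We say that $\delta$ is {\it admissible} if at every vertex:
\begin{description}
\item{(A1)} $\delta(Q,q_0)\le x$,
\item{(A2)} $\delta(q_{i-1},q_i)\le1-x$ for $1\le i\le d-1$, and $r_{d-1}\le\kappa$,
\item{(A3)$_m$} any $m$ of the $z_i$ have sum at most $S_m$, for each $1\le m\le d-2$, and
\item{(A4)} $z_j+Z\le1+S_{d-1}$ for every $j$.
\end{description}
Since $z_0=x$ is the smallest $z_i$, it suffices to check (A3) and (A4) for nonzero indices.
Each of these inequalities bounds a sum of distances by a positive constant.
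By (A1) and (A3)$_1$,
\begin{equation}\label{eq_half}
\delta(Q,q_i)\le z_i\le1 ,
\end{equation}
where the index of $z_i$ is read modulo $d$.
A condition is {\it tight} if one of its inequalities is an equality.

\begin{lem}\label{lem_adm}
If $\delta$ is admissible, so is $\delta'=\mu^*\delta$ in the new frames.
If a condition is tight for $\delta'$ at $v$, then $\mu$ moves $v$, and:
\begin{description}
\item{(1)} if it is (A1), then (A3)$_1$ is tight for $\delta$ at the other end of the twisted edge;
\item{(2)} if it is (A2), then (A3)$_1$ is tight for $\delta'$ at $v$, or (A1) is tight for $\delta$ at $v$;
\item{(3)} if it is (A3)$_m$, then (A3)$_{m+1}$ is tight for $\delta$ at $v$ when $m<d-2$, and (A4) is when $m=d-2$;
\item{(4)} if it is (A4), then (A4) and (A1) are tight for $\delta$ at $v$, we have $r'_{d-1}>0$, and either $s=a=1$ or $r_{d-1}=0$.
\end{description}
\end{lem}

Proof.
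If $v$ is not moved, all distances in its frame are multiplied by $x$, and all inequalities become strict.
Assume that $v$ is moved.

By (\ref{eq_twist}), $\delta'(Q,q'_0)=x\,\delta(P,q_a)$.
Applying (\ref{eq_half}) at the other end of the edge gives (A1) and claim (1).

Let $I=\{a-s,a-2s,\dots,a-(d-1)s\}$.
It contains one index from each class modulo $d$ other than that of $a$.
By (\ref{eq_twist}), the numbers $\lambda z'_j$, $1\le j\le d-1$, are the numbers $1+\delta(q_a,q_i)$, $i\in I$.
The triangle inequality through $Q$ gives
\begin{equation}\label{eq_out}
\delta(q_a,q_i)\le z_a+z_i .
\end{equation}
Call $i\in I$ {\it inner} if $0\le i\le d-1$.
For an inner index we may pass through $q_0$ instead, and obtain
\begin{equation}\label{eq_in}
\delta(q_a,q_i)\le r_a+r_i=z_a+z_i-2x .
\end{equation}
The number $\nu$ of inner indices is $a$ if $s=1$, and $d-1-a$ if $s=-1$.

We check (A3).
By (\ref{eq_out}), $\lambda$ times a sum of $m$ of the $z'_j$, $j\ne0$, is at most
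$$m+(m-1)z_a+(\mbox{a sum of $m+1$ of the $z_i$}).$$
For $m<d-2$ this is at most $2m-1+S_{m+1}=\lambda S_m$.
For $m=d-2\ge2$ it is at most $m+(m-2)z_a+(z_a+Z)$, and (A4) gives the same bound.
This proves (A3) and claim (3).

We check (A4).
For $j\ne0$, let $b\neq a$ be the class modulo $d$ of the index in $I$ which corresponds to $j$.
By (\ref{eq_out}) and (\ref{eq_in}),
$$\lambda(z'_j+Z')\le d+x+\big[(d-1)z_a+z_b+Z-2x\nu\big].$$
By (\ref{eq_S}) we must show that the bracket is at most $\lambda+d-3+S_{d-1}-2x$.
If $\nu\ge1$, this follows from
$$(d-1)z_a+z_b+Z=(d-3)z_a+(z_a+z_b)+(z_a+Z)\le(d-3)+S_2+(1+S_{d-1}).$$
If $\nu=0$, then $a$ is $0$ or $d-1$, so $z_a\le x+\kappa$.
The bracket is then at most $(d-1)(x+\kappa)+1+S_{d-1}$, which is strictly less than the required bound by (\ref{eq_num}).

Suppose that (A4) is tight for $\delta'$.
Then $\nu=1$, $z_a=1$, and (A4) is tight for $\delta$.
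Moreover (\ref{eq_in}) is an equality for the inner index $a-s$, and (\ref{eq_out}) is an equality for the other indices.
The latter forces $\delta(Q,q_0)=x$.
The former gives $r'_{d-1}=x(r_a+r_{a-s})>0$, since $r_a=1-x$.
Finally $\nu=1$ means that $s=a=1$, or that $s=-1$ and $a=d-2$.
In the second case $\delta(q_{d-2},q_{d-1})=1-x+r_{d-1}$, so $r_{d-1}=0$ by (A2).
This proves claim (4).

It remains to check (A2).
We have $\delta'(q'_0,q'_1)=z'_1-x\le1-x$, with equality only if (A3)$_1$ is tight for $\delta'$.
Each of $r'_{d-1}$ and $\delta'(q'_{j-1},q'_j)$, $2\le j\le d-1$, is $x$ times the $\delta$--distance between two consecutive nodes $q_i$.
Such a distance is at most $1-x<\lambda\kappa$, unless it equals
$$\delta(q_{d-1},q_d)\le r_{d-1}+2\delta(Q,q_0)\le\kappa+2x=\lambda\kappa .$$
So these numbers are at most $\kappa<1-x$, and $r'_{d-1}=\kappa$ only if (A1) is tight for $\delta$.
This proves (A2) and claim (2). $\Box$

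\subsection{Double branched covers}\label{sub_cover}

Lower bounds for the entropy of braids from the homology of branched covers are classical; see \cite{BB,BH}.
We need the following form.
Let $H$ be a simple graph in $S$ with edge set $E$.
At each vertex choose a linear order of the edges which is compatible with the counterclockwise cyclic order.
Put $\Omega(e,f)=1$ if $e$ precedes $f$ at a common vertex, $\Omega(e,f)=-1$ if $f$ precedes $e$, and $\Omega(e,f)=0$ otherwise.
Extend $\Omega$ to a skew form on $\mathbb R^E$, and let $\sigma_e$ act by
\begin{equation}\label{eq_transv}
c\mapsto c+\Omega(e,c)\,e .
\end{equation}

\begin{lem}\label{lem_cover}
Suppose that $H\subset G$ and that every component of $S\setminus H$ contains a vertex of $G$.
If $\beta$ is a word on $H$ and $\alpha$ is an eigenvalue of its action on $\mathbb R^E$, then $h(\beta)\ge\log|\alpha|$.
\end{lem}

Proof.
Near a vertex of $H$, place the edges, in the chosen order, at increasing angles $\theta\in[0,2\pi)$, and take the cover $z\mapsto z^2$.
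Each half edge lifts to a diameter, which we orient toward the angle $\theta/2$.
Over each edge, glue the two sheets so that these orientations agree.
The resulting double cover of a neighborhood of $H$ extends to a cover $\hat S\to S$, with at most one more branch point, placed at a vertex of $G$, in each component of $S\setminus H$.
Each edge $e$ lifts to an oriented simple closed curve $\hat e$, and the intersection number of $\hat e$ and $\hat f$ is $\Omega(e,f)$.
The half twist $\sigma_e$ lifts to the right Dehn twist about $\hat e$.
Hence the map $\mathbb R^E\to H_1(\hat S;\mathbb R)$, $e\mapsto[\hat e]$, is equivariant.
Its kernel lies in the radical of $\Omega$, on which the action is trivial.
So every eigenvalue $\alpha\ne1$ occurs on $H_1(\hat S;\mathbb R)$.
A homeomorphism isotopic to $\beta$ relative to the vertices lifts to one with the same entropy and this action on homology.
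By Manning's theorem \cite{Man}, its entropy is at least the logarithm of the spectral radius of that action. $\Box$

\subsection{A random walk on the square lattice}\label{sub_walk}

In this subsection $\lambda=\lambda_4$ and $x=1/\lambda$.
Color the edges of the lattice $\mathbb Z^2\subset\mathbb C$ by $\mathbb Z/4$: at a vertex with even coordinate sum, the edge in the direction $i^k$ has color $k$.
The colors then occur in counterclockwise order at every vertex.
A quarter turn about a vertex shifts the colors by one, and a half turn about the midpoint of an edge preserves them.

We identify a sequence $y(k)$, $k\ge0$, with the power series $\sum y(k)t^k$.
Put
$$C(t)=\sum_{j\ge1}\operatorname{sgn}\sin(\pi j/4)\,t^j=\frac{t+t^2+t^3}{1+t^4}.$$
Then $C(t)<1/2$ for $0\le t<x$, and $C(x)=1/2$.
Consider sequences $y_v$, one for each vertex, subject to the rule
\begin{equation}\label{eq_rule}
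y_u(k)=y_v(k)=(Cy_u)(k)+(Cy_v)(k)\qquad\mbox{if the edge $uv$ has color $k$.}
\end{equation}
Fix an edge $e_0=b_1b_2$ of color $0$.
Impose (\ref{eq_rule}) on all other edges, and prescribe $y_{b_1}(k)=y_{b_2}(k)=Y(k)$ for $k\equiv0$ modulo $4$.
This determines all $y_v$, and $y_{b_1}=y_{b_2}$ by symmetry.
By linearity and invariance under delay by $4$, there is a power series $L$ in $t^4$, with $L(0)=0$, such that
\begin{equation}\label{eq_L}
(Cy_{b_1})(k)=(LY)(k)\qquad\mbox{for $k\equiv0$ modulo $4$.}
\end{equation}
By the quarter turn symmetry, the same $L$ serves for an edge of any color.

\begin{lem}\label{lem_walk}
The series $R=1/(1-2L)$ has nonnegative coefficients and converges for $|t|<x$.
As $\tau\uparrow1$, we have $R(x\tau)\to\infty$ and $(1-\tau)R(x\tau)\to0$.
\end{lem}

Proof.
Impose (\ref{eq_rule}) on all edges, but add $1$ to its right side for $e_0$ and $k=0$.
The values $Y$ on $e_0$ then satisfy $Y=1+2LY$, so $Y=R$.

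Write
$$\frac{C}{1-C}=\frac{t+t^2+t^3}{1-t-t^2-t^3+t^4}=\sum_{j\ge1}h_jt^j .$$
The coefficients begin $1,2,4,7$, and then $h_j=h_{j-1}+h_{j-2}+h_{j-3}-h_{j-4}$.
By induction they increase and are at most $2^{j-1}$.
Since $C(x)=1/2$, the numbers $h_jx^j$ form a probability distribution with an exponential tail.
Let a particle which arrives at a vertex at time $k$ wait for a time $j$ with probability $h_jx^j$, and then cross the edge of color $k+j$.
Start one particle at each end of $e_0$ at time $0$, as if it had just crossed $e_0$.

Put $\zeta_v=y_v-Cy_v$.
Then $Cy_v=(\sum h_jt^j)\zeta_v$, and $\zeta_v(k)=(Cy_u)(k)$ for $k\ge1$ when $uv$ has color $k$.
By induction, $x^k\zeta_v(k)$ is the expected number of arrivals at $v$ at time $k$.
Hence $x^kY(k)$ is the expected number of crossings of $e_0$ at time $k\ge1$.

After a wait $j$, the direction of a particle is multiplied by $-i^j$.
So the directions form an irreducible random walk on the fourth roots of unity, with uniform stationary distribution.
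Observe the particle only after jumps in its initial direction.
Its positions form a nondegenerate random walk in $\mathbb Z^2$ with mean zero and finite variance.
Such a walk is recurrent, and its return probabilities tend to zero \cite{Spi}.
A return is a crossing of $e_0$ in the initial direction.
The same argument applies to crossings in the opposite direction, starting from the first one.
Therefore $\sum_{k\le n}x^kY(k)$ tends to infinity and is $o(n)$, which proves the lemma. $\Box$

\section{Proof of theorems}

Proof of Theorem~\ref{thm_bound}(1).
Fix a component $H$ of the support, and extend the sequence $\mu_k$ with period $N$.
At each vertex start with the frame determined by the last twist at that vertex in $\mu_1,\dots,\mu_N$.
The frames then have period $N$, up to deck transformations.
Let $\delta_0$ be the distance in $T$ and $\delta_k=\mu_k^*\delta_{k-1}$.
Thus $\delta_k$ is $x^k$ times the pullback of $\delta_0$ by a lift of $\mu_1\circ\cdots\circ\mu_k$.
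Let $A_k$ be the least number for which $\delta_k/A_k$ is admissible.
By Lemma~\ref{lem_adm} the sequence $A_k$ is nonincreasing.
By (\ref{eq_half}) and Lemma~\ref{lem_tree},
\begin{equation}\label{eq_main}
\exp(n\,h_H(\beta))\le\ell_n\le2A_{nN}\lambda^{nN}.
\end{equation}
So $h_H(\beta)\le N\log\lambda$, and (1) follows from (\ref{eq_comp}).
\medskip

Proof of (2).
If equality holds, then $h_H(\beta)=N\log\lambda$ for some $H$.
By (\ref{eq_main}), $A=\lim A_k$ is positive.
The metrics $\delta_k$ are bounded on each pair of nodes, by (\ref{eq_half}).
Take a pointwise limit of $\delta_{nN+k}/A$ along a subsequence of $n$, for all $k\in\mathbb Z$ at once.
We obtain admissible metrics $\bar\delta_k$ with $\bar\delta_k=\mu_k^*\bar\delta_{k-1}$.
By minimality of $A_{nN}$, some condition is tight for $\bar\delta_0$.

Call a vertex {\it extremal} if (A4) is tight there for all sufficiently negative $k$.
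Following Lemma~\ref{lem_adm}(1)--(4) backward in time, we find an extremal vertex $v$.
By Lemma~\ref{lem_adm}(4), for all sufficiently negative $k$ the operation $\mu_k$ moves $v$ and $r_{d-1}>0$.
Hence $s=a=1$ at these times.
This says that each twist at $v$ has the sign of the previous one and uses the next position in the frame.
By periodicity it holds for all $k$.
Stubs are never twisted, so $v$ has valence $d$ in $H$.

Lemma~\ref{lem_adm}(4) also shows that (A1) is tight at $v$ for all sufficiently negative $k$.
By parts (1), (3) and (4) of that lemma, every neighbor of $v$ is extremal.
Since $H$ is connected, all its vertices are extremal.
Neighbors share a twist, so the signs agree, and $\beta$ is $d$--rotary on $H$.
\medskip

Proof of (3).
Color the edges of the complete bipartite graph $H=K_{d,d}$ properly by $0,\dots,d-1$, and order the edges at each vertex by color.
Thicken $H$ to the oriented surface given by these cyclic orders.
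Cap each boundary circle with a disk containing one isolated vertex.
For $k\ge0$ let $\mu_k$ be the product of the positive twists of color $k$ modulo $d$, and let $\beta=\mu_0\circ\cdots\circ\mu_{d-1}$.

Let $X$ be a linear functional on $\mathbb R^E$ whose value on an edge depends only on its color.
Put $X_k=X\circ\mu_0\circ\cdots\circ\mu_{k-1}$ and $y(k)=(-1)^{\lfloor k/d\rfloor}X_k(e)$, where $e$ has color $k$.
By (\ref{eq_transv}),
$$y(k)=2\big(y(k-1)+\cdots+y(k-d+1)\big)-y(k-d)\qquad(k\ge d).$$
The values $y(0),\dots,y(d-1)$ depend on $X$ by an invertible triangular map, so we can arrange that $y(k)=\lambda^k$.
Thus $\beta$ has spectral radius at least $\lambda^d$ on $\mathbb R^E$.
Lemma~\ref{lem_cover} and (1) give $h(\beta)=d\log\lambda$. $\Box$
\medskip

Proof of Theorem~\ref{thm_planar}.
Let $\lambda=\lambda_4$ and $x=1/\lambda$.
We join copies of the square lattice by necks, each of which can be switched between two positions.
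Switching forth and back is neutral to first order, but switching two families of necks in succession gives a gain of second order.
Recurrence turns any such gain into exponential growth.
This last principle is familiar from weakly coupled Schr\"odinger operators in the plane \cite{Sim}.

{\it The graph.}
Start with one colored lattice, the {\it base}.
For each of its edges $a_1a_2$, take another colored lattice, a {\it leaf}, drawn on the sphere, and an edge $b_1b_2$ of the same color in it.
Remove from each of the two a thin open disk which contains the interior of the chosen edge and has its ends on the boundary.
Glue what remains of the leaf into the hole of the base, respecting orientations, so that $a_1,b_1,a_2,b_2$ lie counterclockwise on the common circle.
The four arcs of this circle are new edges, the {\it neck edges}, and they receive the color of $a_1a_2$.
Call $a_1b_1$ and $a_2b_2$ {\it early}, and $b_1a_2$ and $b_2a_1$ {\it late}.
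At each of the four vertices, the early edge comes immediately before the late one in counterclockwise order.
Delete the early edges of colors $2$ and $3$.

The result $\Gamma$ is an infinite simple graph of valence at most six.
Its finite subgraphs are embedded in the plane with the given cyclic orders.
Order the edges at each vertex by the colors $0,1,2,3$, with early before late.
This defines $\Omega$ and the action (\ref{eq_transv}) on finite linear combinations of edges.

Let $\omega(k)\in\{0,1\}$ be any sequence which vanishes for $k\equiv2,3$ modulo $4$.
Let $\mu_k$ twist positively all leaf edges of color $k$, together with the neck edges of color $k$ which are early if $\omega(k)=1$ and late if $\omega(k)=0$.
These edges form a perfect matching.
We claim that for some $\omega$, some $k,K\ge0$ and some edges $e,f$,
\begin{equation}\label{eq_claim}
|\Omega(\psi e,f)|>\lambda^{K+1},\qquad\mbox{where }\psi=\mu_k\circ\cdots\circ\mu_{k+K-1}.
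\end{equation}

{\it The claim implies the theorem.}
Restrict the operations to a finite connected subgraph $H$ which contains $f$ and all edges within distance $K+1$ of $e$.
This does not change $\psi e$.
The word $\beta=\psi\sigma_e\psi^{-1}\sigma_f^{-1}$ has length $N=2K+2$.
On the plane spanned by $\psi e$ and $f$ it acts with determinant $1$ and trace $2+\Omega(\psi e,f)^2$.
So it has an eigenvalue greater than $\lambda^N$.
Place $H$ in a disk in the torus, and extend it to a triangulation with a new vertex in every complementary region.
Lemma~\ref{lem_cover} gives $h(\beta)>N\log\lambda$.

From now on assume that the claim is false.
By (\ref{eq_transv}) and induction on $K$, every coefficient of $\psi e$ is then at most $1+\lambda+\cdots+\lambda^K\le2\lambda^K$ in absolute value.

{\it A scalar equation.}
Fix a starting time $j\ge0$.
Let $X$ be the functional equal to $(-1)^{\lfloor j/4\rfloor}$ on all neck edges of color $j$, and to $0$ on all other edges.
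For $k\ge j$ put $X_k=X\circ\mu_j\circ\cdots\circ\mu_{k-1}$, and let $y_v(k)$ be $(-1)^{\lfloor k/4\rfloor}$ times the value of $X_k$ on the edge which $\mu_k$ twists at $v$.
For $k<j$ put $y_v(k)=0$.

We have $X_{k+1}(f)=X_k(f)+\sum_e\Omega(e,f)X_k(e)$, summed over the edges twisted by $\mu_k$.
Thus, if $f$ is twisted at time $k$, the twist at an end $v$ of $f$ at an earlier time $m$ contributes to the new value of $y$ as follows.
If $k-m$ is not a multiple of $4$, it contributes
$$\operatorname{sgn}\sin(\pi(k-m)/4)\,y_v(m).$$
If $k-m=4l$, it contributes $0$ for a leaf edge $f$, and $(-1)^{l-1}(\omega(k)-\omega(m))\,y_v(m)$ for a neck edge $f$.
In particular (\ref{eq_rule}) holds on all leaf edges.

By induction on $k$, all base vertices have the same sequence $y$.
Likewise all leaves of one color carry the same solution, and it is invariant under the half turn exchanging $b_1$ and $b_2$.
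Put $B=2t^4/(1+t^4)$.
Adding the contributions from the two ends of a neck edge and using (\ref{eq_L}), we get
$$y=Cy+Ly+\omega\cdot(By)-B(\omega\cdot y)+\frac{t^j}{1+t^4},$$
where the dot is the termwise product.
Put $u=By$ and $\varepsilon(k)=\omega(k)-\omega(k-4)$, with $\omega=0$ at negative times.
Since $u(k)+u(k-4)=2y(k-4)$, we have $(1+t^4)\big(\omega\cdot u-B(\omega\cdot y)\big)=\varepsilon\cdot u$.
Therefore
$$u=F\,(t^j+\varepsilon\cdot u),\qquad F=\frac{2t^4}{(1+t^4)^2(1-C-L)}=2t^4+2t^5+\cdots.$$
Write $F(xt)=\sum g(n)t^n$, with $g(n)=0$ for $n<4$, and put $u_j(k)=x^{k-j}u(k)$.
Then
\begin{equation}\label{eq_volt}
u_j(k)=g(k-j)+\sum_m g(k-m)\,\varepsilon(m)\,u_j(m).
\end{equation}
There are $O(k^2)$ neck edges within distance $k$ of a given one.
So the bound on coefficients gives $u_j(k)=O(k^2)$, uniformly in $\omega$.
Taking $\omega=0$, we see that $F$ converges for $|t|<x$.

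Now $1-C-L=\frac12-C+\frac1{2R}$, and $R$ is a series in $t^4$.
At $t=x\tau$ with $0\le\tau<1$, this expression is at least $1/(2R)$, and it tends to $0$ as $\tau\uparrow1$.
At $t=-x\tau$ and $t=\pm ix\tau$ it has a nonzero limit, because $C(-x)$ and $C(\pm ix)$ have negative real part.
By Lemma~\ref{lem_walk}, as $\tau\uparrow1$,
\begin{equation}\label{eq_F}
F(x\tau)\to+\infty,\qquad(1-\tau)F(x\tau)\to0,\qquad F(-x\tau),\ F(\pm ix\tau)=O(1).
\end{equation}

{\it Random switching.}
Let $\xi_0,\xi_1,\dots$ be a Markov chain on $\{\pm1\}$, with $\xi_0$ uniform, which changes sign at each step with a small probability $p$.
Put $\theta=1-2p$ and $\eta_n=(\xi_n-\xi_{n-1})/2$.
Choose
$$\omega(4n)=\omega(4n+5)=(1+\xi_n)/2\quad(n\ge0),\qquad\omega(1)=\omega(5).$$
Then $\varepsilon(4n)=\varepsilon(4n+5)=\eta_n$ for $n\ge1$, and $\varepsilon(k)=0$ at all other times $k\ge4$.
The values of $\varepsilon$ at times $k<4$ do not enter (\ref{eq_volt}).
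Define
$$U_n=\begin{pmatrix}u_0(4n)&u_5(4n)\\u_0(4n+5)&u_5(4n+5)\end{pmatrix},\qquad
M_n=\begin{pmatrix}g(4n)&g(4n-5)\\g(4n+5)&g(4n)\end{pmatrix}.$$
We have $M_n=0$ for $n<0$.
The only nonzero entry of $M_0$ is $g(5)=2x^5$, and $M_0^2=0$.
For $n\ge1$, equation (\ref{eq_volt}) reads $U_n=M_n+\sum_{m=1}^nM_{n-m}\eta_mU_m$.
So $V_n=(I-\eta_nM_0)U_n$ satisfies
$$V_n=M_n+\sum_{m=1}^{n-1}M_{n-m}(\eta_m I+\eta_m^2M_0)V_m .$$
In particular $V_n$ depends only on $\xi_0,\dots,\xi_{n-1}$.

Put $a_n=\mathbb E[V_n]$ and $b_n=\mathbb E[\xi_{n-1}V_n]$.
Given $\xi_0,\dots,\xi_{m-1}$, the variable $\eta_m$ equals $-\xi_{m-1}$ with probability $p$, and $0$ otherwise.
Given $\xi_0,\dots,\xi_m$, the mean of $\xi_{n-1}$ is $\theta^{n-1-m}\xi_m$.
Hence
\begin{align*}
a_n&=M_n+p\sum_{m=1}^{n-1}M_{n-m}(M_0a_m-b_m),\\
b_n&=p\sum_{m=1}^{n-1}\theta^{n-1-m}M_{n-m}(a_m-M_0b_m).
\end{align*}
Let $a$, $b$, $M$ be the generating functions of $a_n$, $b_n$, $M_n$, summed over $n\ge1$, in a variable $\zeta$.
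They converge for $0\le\zeta<1$, since the coefficients are $O(n^2)$.
With $D(\zeta)=p\,\theta^{-1}M(\theta\zeta)$ we obtain
\begin{equation}\label{eq_ab}
a=M\big(I+p(M_0a-b)\big),\qquad b=D(a-M_0b).
\end{equation}

Put $\gamma(\zeta)=F(x\zeta^{1/4})/4$ and $\mathbf 1=(1,1)^T$.
Extracting residue classes modulo $4$ from $F$ and using (\ref{eq_F}), we find
$$M=\gamma\,\mathbf 1\mathbf 1^T+M',\qquad\mbox{with $M'$ bounded on $[0,1)$.}$$
Also $(1-\zeta)M(\zeta)\to0$ as $\zeta\uparrow1$, and $2p\le1-\theta\zeta$.
So $D\to0$ uniformly on $[0,1)$ as $p\to0$.
Consequently
$$W=M_0-(I+DM_0)^{-1}D$$
is defined for small $p$ and tends uniformly to $M_0$.
By (\ref{eq_ab}), $a=M(I+pWa)$, and so $(I-pMW)(I+paW)=I$.
Thus $I-pMW$ is invertible for every $\zeta\in[0,1)$.

On the other hand,
$$\det(I-pMW)=\det(I-pM'W)\,\Big(1-p\,\gamma\;\mathbf 1^TW(I-pM'W)^{-1}\mathbf 1\Big).$$
As $p\to0$, the number $\mathbf 1^TW(I-pM'W)^{-1}\mathbf 1$ tends uniformly to $\mathbf 1^TM_0\mathbf 1=2x^5$.
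Fix $p>0$ so small that it exceeds $x^5$ on $[0,1)$.
The last factor of the determinant is continuous in $\zeta$, equals $1$ at $\zeta=0$, and tends to $-\infty$ as $\zeta\uparrow1$.
Hence it vanishes at some $\zeta\in(0,1)$.
This contradiction proves (\ref{eq_claim}), and with it the theorem. $\Box$
\medskip

Proof of Corollary~\ref{cor_lattice}.
The inequalities in (1) and (3) are Theorem~\ref{thm_bound}(1) with $d=4$ and $d=6$.
No word on the hexagonal lattice is $4$--rotary, so Theorem~\ref{thm_bound}(2) gives (2).

Suppose that equality holds in (1).
Then $\beta$ is $4$--rotary on a $4$--valent subgraph, which must be all of $G$.
Its lift to the plane has period $4$, and is determined by the common sign and by the edge which $\mu_1$ twists at the origin.
Changing this edge permutes the operations cyclically.
Reversing time changes the sign.
The word $\beta^*$ attains equality by \cite{SD}, so it is also one of these words, and the claim follows. $\Box$

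\end{document}
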